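# Matrix N=2 reductions of the supersymmetric KP hierarchy and their Hamiltonian structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reductions $\mathcal M=Q+vD^{-1}u$ of the $N{=}2$ supersymmetric KP hierarchy are treated for rectangular supermatrices $v,u$ of arbitrary size. A zero-curvature representation over the twisted loop algebra of the queer Lie superalgebra is found. It gives a general formula for the Hamiltonians, two compatible odd Hamiltonian structures, the recursion operator, and an equivalence with reductions of the Manin–Radul hierarchy. For the scalar hierarchy, a Lax pair of the $U_l$ flows is constructed, and these flows are shown not to be Hamiltonian. No hierarchy of the class has a nondegenerate even Hamiltonian structure of rational type.

## 1 Introduction

The supersymmetric KP hierarchy of Manin and Radul [1] has an $N{=}2$ supersymmetric extension [2]. Reducing these hierarchies to finitely many superfields without losing the fermionic flows is a delicate problem. Aratyn, Nissimov and Pacheva [3] solved it for a class of reductions of the Manin–Radul hierarchy. Lechtenfeld and Sorin [4] then proposed the $N{=}2$ reductions
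$$\mathcal M=Q+vD^{-1}u \tag{1}$$
with rectangular supermatrices $v,u$. For scalar $v,u$ they obtained four series of flows $\partial_{t_l},D_l,Q_l,U_l$, several Hamiltonians, two odd Hamiltonian structures and a recursion operator. In the matrix case they gave only the first flows.

Ref. [4] asks for a Lax representation of the $U_l$ flows, for general formulae for the Hamiltonians $H^D_l,H^Q_l,H^U_l$, and whether an even bi-Hamiltonian structure exists. It also conjectures a residue formula for $H^t_l$. The sequel [5] shows that the scalar hierarchy is a trivial supersymmetrization of the derivative NLS hierarchy and is equivalent to a hierarchy of [3]. It leaves open whether this equivalence extends to matrices. Loop superalgebras of symmetries of related reductions were found in [6].

In the present paper we construct the bi-Hamiltonian theory of the whole class (1) and answer these questions. Two claims of [4] turn out to need correction: the Hamiltonians $H^U_l$ do not exist, and the conjectured residue formula fails at $l=2$.

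The starting observation is that (1) is a first-order matrix problem with an *odd* spectral parameter. The underlying twisted queer current algebra is known from representation theory [7]. To it we apply established tools: dressing [8], used for other supersymmetric matrix hierarchies in [9]; Dirac reduction of a Poisson pencil [10]; and symbols and formal recursion operators [11, 12].

Section 2 derives the zero-curvature representation and the equivalence with [3]. Section 3 contains the Hamiltonians, the Hamiltonian structures and the recursion operator. Section 4 treats the $U_l$ flows, and section 5 rules out even Hamiltonian structures. The appendix examines the residue formula of [4].

## 2 Matrix reductions of the N=2 KP hierarchy

### 2.1 Flows and conventions

In this subsection we define the hierarchy and show that its flows are fixed by their linear terms.

We write $D=\partial_\theta+\theta\partial$, $Q=\partial_\theta-\theta\partial$ and $\int dZ\,f=\int dz\,(Df)|$, where the bar means $\theta=0$. The matrices
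$$v=q+\theta\xi,\qquad u=r+\theta\eta$$
have sizes $k\times(n+m)$ and $(n+m)\times k$. The first $n$ columns of $v$ and rows of $u$ are bosonic, the others are fermionic, and $\mathcal I=\mathrm{diag}(1_n,-1_m)$. The *scalar* hierarchy has $k=n=1$, $m=0$. The bosonic flows are [4]
$$\partial_{t_l}\mathcal M=[P_l,\mathcal M],\quad \partial_{t_l}v=(P_lv),\quad \partial_{t_l}u=-(P_l^Tu),\qquad P_l=(-1)^l(\mathcal M^{2l})_+, \tag{2}$$
where $(D^{-1}uP)_-=D^{-1}(P^Tu)$. The remaining flows commute with $\partial_{t_2}$. We fix their signs by the linear terms
$$\begin{aligned}(D_l,\,Q_l,\,U_{l-1})\,v&=(D,\,Q,\,\theta\partial_\theta)\,\partial^{l-1}v+\dots,\\ (D_l,\,Q_l,\,U_{l-1})\,u&=(D,\,Q,\,\theta\partial_\theta)\,(-\partial)^{l-1}u+\dots\end{aligned} \tag{3}$$
The $U_l$ refer to the scalar hierarchy only. Odd flows and even functionals will be multiplied by an odd constant $\varepsilon$.

Nonlocal expressions are handled through their symbols. Replacing the $j$-th field in a term by $e^{p_jz}$ produces a rational function of the $p_j$, with poles only where a partial sum of the $p_j$ vanishes. Let $\mathcal A$ be the algebra of finite sums of terms with such symbols. On elements without constant term, $\partial$ is invertible.

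A functional $\int dz\,f$, of degree at least two in the fields, is the restriction of the symbols of $f$ to $\sum p_j=0$, which must not be a pole. Hence
$$\int dz\,\partial(fg)=0\quad\text{if } f,g\in\mathcal A \text{ have no constant term}, \tag{4}$$
although $\int dz\,\partial f$ need not vanish. All Hamiltonian statements about nonlocal functionals refer to this formal calculus, in which boundary terms that are products of integrals are absent.

*A flow without constant term that commutes with $\partial_{t_2}$ is determined by its linear part.* Indeed, consider the lowest term of the difference of two such flows, of degree $d\ge2$. Commutation with $\partial_{t_2}$ requires its symbol to be annihilated by $\sum\pm p_j^2\mp(\sum p_j)^2$. This polynomial contains $\mp2p_1p_2$, so the symbol is zero. Consequently, symmetries with the linear terms (3) are the flows of [4].

### 2.2 Zero-curvature representation

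In this subsection we obtain the flows by dressing a first-order matrix operator.

Let $\mu$ anticommute with $\theta$, $D$, $Q$ and all fermionic quantities, and let $\lambda=\mu^2$ be a commuting parameter. The equation $\mathcal M\psi=\mu\psi$ reads
$$Q\psi+v\chi=\mu\psi,\qquad D\chi=u\psi. \tag{5}$$
Apply $Q$ to the first equation and $D$ to the second, and set $\theta=0$. The column $(\psi,\chi)^T|$ then obeys $y'=Ay$ with
$$A=\begin{pmatrix}\lambda+q\mathcal Ir&\xi-\mu q\\ \eta+\mu r&-\mathcal Irq\end{pmatrix}=\lambda E+a+b-\lambda^{-1}\sigma a^2, \tag{6}$$
$$E=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad\sigma=2E-1,\quad a=\mu\begin{pmatrix}0&-q\\ r&0\end{pmatrix},\quad b=\begin{pmatrix}0&\xi\\ \eta&0\end{pmatrix}.$$

Give the first $k$ indices even parity, the next $n$ odd parity and the last $m$ even parity. Then $A$ belongs to the algebra $\mathfrak g$ of even supermatrices with entries in $\mathcal A((\mu^{-1}))$. This is a twisted loop algebra of the queer Lie superalgebra $\mathfrak q(k+n+m)$.

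We grade $\mathfrak g$ by powers of $\mu$. The polynomial part of $Y$ is $Y_+$, the remainder is $Y_-$, and $Y_j$ is the component of degree $-j$. The block-diagonal and off-diagonal parts are $Y^d$ and $Y^o$, so that $[E,Y]=\sigma Y^o$.

The matrices (6) form the orbit $\mathcal O=\{(\lambda gEg^{-1})_+ : g\in1+\mathfrak g_-\}$. To see this, note that the off-diagonal parts of $gEg^{-1}$ in degrees $-1,-2$ are arbitrary, while the projector condition fixes the diagonal parts as in (6). The tangent vectors to $\mathcal O$ are $[A,Y]_+$ with $Y\in\mathfrak g_-$.

*There is a unique series $T=1+T_1+T_2+\dots$, with no constant terms in the $T_j$, such that*
$$T'=AT-\lambda TE. \tag{7}$$
In components, eq. (7) is
$$\begin{aligned}\lambda\sigma T^o_j&=(T^{o}_{j-2})'-aT^d_{j-1}-bT^d_{j-2}+\lambda^{-1}\sigma a^2T^o_{j-2},\\ (T^{d}_j)'&=aT^o_{j+1}+bT^o_j-\lambda^{-1}\sigma a^2T^d_j.\end{aligned} \tag{8}$$
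When the first equation is inserted into the second, $T^d_j$ cancels from the right-hand side. Each $T_j^d$ is therefore obtained by one integration.

The projector $R=TET^{-1}$ satisfies $A=(\lambda R)_+$ and $R'=[A,R]$. It is local, because this differential equation and $R^2=R$ determine $R_j^o$ and $R^d_j$ recursively without integration. Varying (7) gives
$$(T^{-1}\delta T)'=T^{-1}\delta A\,T+\lambda[E,T^{-1}\delta T]. \tag{9}$$
We shall also use that any series with $Y'=\lambda[E,Y]$ is constant and block-diagonal, as its highest off-diagonal component shows.

Let $\mathfrak h$ consist of the constant block-diagonal elements of $\mathfrak g_+$. For $X\in\mathfrak h$ put $\hat X=TXT^{-1}$. Since $\hat X'=[A,\hat X]$, the formula
$$\delta_XA=\hat X_+'-[A,\hat X_+]=[A,\hat X_-]_+ \tag{10}$$
defines a flow on $\mathcal O$. By (9), $Y=T^{-1}(\delta_XT+\hat X_-T)$ solves $Y'=\lambda[E,Y]$. It has no constant term, so it vanishes. This gives the first of the relations
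$$\delta_XT=-\hat X_-T,\qquad[\delta_X,\delta_Y]=-\delta_{[X,Y]}. \tag{11}$$
The second follows from the first and the identity $[\hat X_-,\hat Y]_--[\hat Y_-,\hat X]_--[\hat X_-,\hat Y_-]=[\hat X,\hat Y]_-$.

Conversely, suppose a flow satisfies $\dot A=B'-[A,B]$ with $B\in\mathfrak g_+$. Then $X=T^{-1}(BT-\dot T)$ is constant and block-diagonal, and $B=\hat X_+$. So the flow is $\delta_X$, where $X$ is the value of $B$ at zero fields.

*The flows of the hierarchy are*
$$\partial_{t_l}=\delta_{\lambda^lE},\qquad\varepsilon D_l=\delta_{\varepsilon\mu^{2l-1}E},\qquad\varepsilon Q_l=\delta_{\varepsilon\mu^{2l-1}(E-1)}. \tag{12}$$
For the first equality, consider more generally $K+vD^{-1}u$, with $K$ an odd differential operator, evolving as in (2) with some $P$. Put $\rho=(D^{-1}uP)_+$ and $\tilde\rho=(PvD^{-1})_+$. Then
$$D\rho=uP+\dot u,\qquad\tilde\rho D=Pv-\dot v,\qquad\dot K=[P,K]+\tilde\rho u-v\rho.$$
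With $\dot\psi=P\psi$ and $\dot\chi=\rho\psi$, the quantities $e_1=K\psi+v\chi-\mu\psi$ and $e_2=D\chi-u\psi$ obey
$$\dot e_1=Pe_1-\tilde\rho e_2,\qquad\dot e_2=0. \tag{13}$$
Thus the flow preserves the spectral problem. Eliminating the derivatives from $P\psi$ and $\rho\psi$ produces a polynomial matrix $B$, equal to $\lambda^lE$ at zero fields. This proves the first equality.

The other two flows in (12) commute with $\partial_{t_2}$ by (11), so only their linear terms have to be checked. To first order in the fields, the upper block of (10) is $[X,A^o]_{12}+(\partial-\lambda)(\hat X_+)_{12}$, and it has degree at most one in $\mu$. Therefore the linear part of $\delta_XA^o$ is
$$[X,A^o],\quad\text{with }\lambda\to\partial\text{ in the upper block and }\lambda\to-\partial\text{ in the lower block}. \tag{14}$$
This reproduces (3). For example, $X=\varepsilon\mu E$ gives $\delta q=\varepsilon\xi$ and $\delta\xi=-\varepsilon q'$, that is, $\delta v=\varepsilon Dv$.

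We shall need the second flow explicitly. Setting $\lambda=1$, one has $R_1=a$, $R_2=b-\sigma a^2$ and
$$R_3=\sigma a'-\sigma\{a,b\},\qquad R_4=\sigma b'-a^2b-2aba-ba^2+[a,a']-\sigma(b^2+a^4).$$
Eq. (10) becomes
$$\begin{aligned}\partial_{t_2}a&=\sigma a''+2aa'a-2\sigma(a^5+ab^2+bab+b^2a),\\ \partial_{t_2}b&=\sigma b''-2(a'ab+a'ba+ab'a+aba'+baa')\\&\quad-2\sigma(b^3+a^4b+a^3ba+a^2ba^2+aba^3+ba^4).\end{aligned} \tag{15}$$

### 2.3 Relation to the reduced Manin–Radul hierarchy

In this subsection we answer the question of [5]. The matrix form of the Lax operator of [3] is
$$\mathcal L=D+f+\Phi D^{-1}\Psi,\qquad (Df)+f^2+2\Phi\mathcal I\Psi=0, \tag{16}$$
where $\Phi,\Psi$ have the sizes and parities of $v,u$. The constraint says that $(\mathcal L^2)_+=\partial$, and we take the solution $f$ that vanishes with the fields. The bosonic flows have the form (2) with $P_l=(\mathcal L^{2l})_+$.

*For all $k,n,m$, the bosonic flows of (16) are mapped to those of (1) by the invertible transformation*
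$$q=-i\Phi|,\quad r=i\Psi|,\quad\xi=-(D\Phi+f\Phi)|,\quad\eta=(D\Psi-\mathcal I\Psi f)|. \tag{17}$$
Applying $D$ to the constraint gives $f'|=-2i(\xi\mathcal Ir+q\eta)$, so (17) is inverted by one integration. Next apply $D$ to the spectral problem $(D+f)\psi+\Phi\chi=i\mu\psi$, $D\chi=\Psi\psi$. The result is
$$\begin{aligned}\psi'&=(\lambda+\Phi\mathcal I\Psi)\psi+(i\mu\Phi-D\Phi-f\Phi)\chi,\\ \chi'&=(D\Psi-\mathcal I\Psi f+i\mu\Psi)\psi-\mathcal I\Psi\Phi\chi.\end{aligned}$$
At $\theta=0$ its matrix is exactly (6). The argument (13), with $K=D+f$ and $i\mu$ in place of $\mu$, identifies the $l$-th flow with $\delta_{\lambda^lE}$.

## 3 Hamiltonian structure

### 3.1 First structure and Hamiltonians

In this subsection we find a Hamiltonian for every flow $\delta_X$.

Let $\langle Y,Y'\rangle$ be the supertrace of the coefficient of $\mu^{-1}$ in $YY'$, with $\mu$ written on the right. This pairing is Grassmann odd. It is symmetric and invariant because $\mu^i$ and $\mu^j$ supercommute when $i+j$ is odd. Both $\mathfrak g_+$ and $\mathfrak g_-$ are isotropic.

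For an odd functional $F$, write $\delta F=\int dz\,\langle N,\delta A\rangle$ with $N=N_1+N_2$. The first Hamiltonian structure $J_1$ assigns to $F$ the flow $\dot A=[A,N]_+$. By invariance of the pairing, this flow does not depend on the choice of $N$. Choosing $N$ off-diagonal gives $\dot a+\dot b=\lambda\sigma N$, which in superfields reads
$$\delta F=\int dZ\,\mathrm{tr}\,(\delta u\,\dot v-\dot u\,\delta v). \tag{18}$$
So $J_1$ is the canonical odd bracket.

*The flow $\delta_X$ is generated through $J_1$ by $H_X$, where*
$$H_X=\int dz\,\partial\langle X,T\rangle=\int dz\,\langle X,(A-\lambda E)T\rangle,\qquad\delta_YH_X=H_{[X,Y]}. \tag{19}$$
Indeed, by (4) and (9),
$$\delta H_X=\int dz\,\partial\langle X,T^{-1}\delta T\rangle=\int dz\,\langle\hat X,\delta A\rangle.$$
Hence $N=\hat X_1+\hat X_2$, and the flow is (10). Next, $\delta_YT$ equals $-[T,Y]_-$ up to products that drop out by (4). This gives the last relation in (19).

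In particular, the $H_{\lambda^lE}$ are in involution with all $H_X$. Conservation under $\partial_{t_l}$ also holds literally, for rapidly decreasing fields and $\partial^{-1}=\int_{-\infty}^z$. In that case $H_X=\langle X,T(+\infty)\rangle$, and $\partial_{t_l}T=-(\lambda^lR)_-T$ vanishes at $+\infty$ since $R$ is local.

*The Hamiltonians generating $\partial_{t_l},Q_l,D_l$ are*
$$\begin{aligned}H^t_{l+1}&=(-1)^l\int dZ\,\mathrm{tr}\,u\,(\mathcal M^{2l}v)=\frac{(-1)^l}{2l+1}\int dZ\,\mathrm{tr}\,\mathrm{sres}\,\mathcal M^{2l+1},\\ H^Q_{l+1}&=(-1)^l\int dZ\,\mathrm{tr}\,\mathcal Iu\,(\mathcal M^{2l-1}v),\\ H^D_{l+1}&=(-1)^{l-1}\int dZ\,\mathrm{tr}\,v\,((\mathcal M^\dagger)^{2l-1}\mathcal Iu),\end{aligned} \tag{20}$$
*where $\mathcal M^\dagger=\mathcal I(D+uQ^{-1}v)$ and* sres *is the coefficient of $D^{-1}$.*

To prove this we express the columns of $T$ through superfields. By uniqueness, the second block column is the value at $\theta=0$ of the following solution of (5):
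$$\chi=1+D^{-1}(u\psi),\qquad\psi=\sum_{j\ge0}(-1)^{j(j+1)/2}\mu^{-j-1}(\mathcal M^jv).$$
Thus $\int dz\,\partial T_{22}=\int dZ\,u\psi$. Pairing this with $-\lambda^l(1-E)$ and $-\varepsilon\mu^{2l-1}(1-E)$ gives the first expression for $H^t_{l+1}$ and $\varepsilon H^Q_{l+1}$. Here we used $H_{\lambda^l1}=0$, which holds because its gradient vanishes.

The first block column solves $y'=(A-\lambda)y$. This is the component form of $Q\psi+v\chi=0$, $D\chi-u\psi=-\mu\chi$. Since $\mu\mathcal I$ anticommutes with $\mathcal M^\dagger$, the solution is
$$\psi=1-Q^{-1}(v\chi),\qquad\chi=\sum_{j\ge0}(-1)^{j(j-1)/2}(\mu\mathcal I)^{-j-1}((\mathcal M^\dagger)^j\mathcal Iu).$$
Thus $\int dz\,\partial T_{11}=\int dZ\,v\chi$, which gives $H^D_{l+1}$.

Finally, $\int dZ\,\mathrm{tr}\,\mathrm{sres}$ vanishes on supercommutators [1]. The variation of the residue expression in (20) is therefore
$$\int dZ\,\mathrm{tr}\,\mathrm{sres}\,(P_l\,\delta\mathcal M)=\int dZ\,\mathrm{tr}\,\big(\delta u\,(P_lv)+(P_l^Tu)\,\delta v\big).$$
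By (2) and (18) it also generates $\partial_{t_l}$, so the two expressions for $H^t_{l+1}$ agree. The second one is manifestly local. For scalar fields, $H_2^D$ and $H^Q_2$ in (20) coincide with those found by hand in [4].

### 3.2 Second structure and recursion operator

In this subsection we show that the hierarchy is bi-Hamiltonian for all $k,n,m$.

First let the components of $A-\lambda E$ of degrees $0$ and $1$ be unconstrained, and define
$$\Pi_1(N)=[A,N]_+,\qquad\Pi_2(N)=\lambda\big(N'-[A,N]_-\big). \tag{21}$$
For a number $c$, the combination $c\,\Pi_1-\Pi_2$ equals $[A,\lambda N]-\lambda N'$ reduced modulo $\lambda=c$. This is the Lie–Poisson structure of the centrally extended current algebra of $\mathfrak g_+/(\lambda-c)$, shifted by $cE$. The invariant form is the supertrace of the coefficient of $\mu$. Hence (21) is a compatible pair of odd Poisson structures.

All $\Pi_1$-flows are tangent to $\mathcal O$. Let $F$ be a functional on $\mathcal O$ with off-diagonal gradient $y=y_1+y_2$. We seek an extension
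$$F+\int dz\,\langle\kappa,\;A^d-\lambda E+\lambda^{-1}\sigma a^2\rangle,\qquad\kappa=\kappa_1+\kappa_2\ \text{ block-diagonal},$$
whose $\Pi_2$-flow is tangent to $\mathcal O$ as well. On $\mathcal O$ its gradient is $N=y_1+\tilde y_2+\kappa$. Here and below
$$\tilde y_2=y_2-\lambda^{-1}\sigma[a,\kappa_1],\qquad s=y_1'-[b,\kappa_1]+\lambda^{-1}\sigma\{a^2,y_1\}.$$
The off-diagonal part of $\Pi_2(N)$ is
$$\dot a=\lambda\,(s-[a,\kappa_2]),\qquad\dot b=\lambda\,(\tilde y_2'-[b,\kappa_2])+\sigma\{a^2,\tilde y_2\}. \tag{22}$$
Tangency requires the diagonal part to equal $-\lambda^{-1}\sigma\{a,\dot a\}$. In degree one the undifferentiated $\kappa_1$ cancels by $[a,\sigma[a,\kappa_1]]=-\sigma[a^2,\kappa_1]$. In degree zero the undifferentiated $\kappa_2$ cancels by $\{a,[a,\kappa_2]\}=[a^2,\kappa_2]$. There remain two quadratures,
$$\kappa_1'=[a,y_2]+[b,y_1],\qquad\kappa_2'=[b,\tilde y_2]-\lambda^{-1}\sigma\{a,s\}. \tag{23}$$
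Eqs. (22)–(23) define the second structure $J_2$. The recursion operator $J_2J_1^{-1}$ is given by the same equations, with $y$ equal to $\lambda^{-1}\sigma$ times the off-diagonal part of the input flow.

*The structures $J_1$ and $J_2$ are compatible odd Poisson structures, and*
$$\delta_{\lambda X}=J_1\,\delta H_{\lambda X}=J_2\,\delta H_X\qquad(X\in\mathfrak h). \tag{24}$$
The extensions just constructed have flows tangent to $\mathcal O$ for every member of the pencil (21). Their brackets with functionals vanishing on $\mathcal O$ therefore vanish on $\mathcal O$. So the pencil induces well-defined brackets there, namely $cJ_1-J_2$. The bracket of two such extensions again has a tangent flow, since this flow is a commutator of tangent flows. The Jacobi identity is thus inherited for every $c$.

For (24), take the gradient $N=\hat X_1+\hat X_2$ of $H_X$. From $(\lambda\hat X)_+=\lambda\hat X_++\lambda N$ and (10) we get
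$$\delta_{\lambda X}A=\lambda[A,N]_++\lambda N'-\lambda[A,N]=\Pi_2(N).$$
This flow is tangent to $\mathcal O$. Hence $N^d$ is the solution of (23), and (24) follows.

## 4 Lax pair representation of the $U_l$ flows

In this section we consider the scalar hierarchy. Guided by its relation to the derivative NLS hierarchy [5], we replace $\mu$ by a commuting parameter $\zeta$, with $\zeta^2=\lambda$, and a Grassmann parameter $\epsilon$:
$$\mathbb A=\begin{pmatrix}\lambda+qr&\xi\epsilon-\zeta q\\ \zeta r-\eta\epsilon&-qr\end{pmatrix}. \tag{25}$$
Now $\mathfrak g$ denotes the $2\times2$ matrices with even entries in $\mathcal A[\epsilon]((\zeta^{-1}))$ that satisfy $Y(-\zeta,-\epsilon)=\sigma Y(\zeta,\epsilon)\sigma$. It is graded by powers of $\zeta$. The matrix (25) has the form (6) with
$$a=\zeta\begin{pmatrix}0&-q\\ r&0\end{pmatrix},\qquad b=\begin{pmatrix}0&\xi\\-\eta&0\end{pmatrix}\epsilon.$$

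The derivation of (7)–(11), (14) and (15) used only this form and the grading, so these equations remain valid. Inserting either (6) or (25) into (15) gives the same system,
$$\partial_{t_2}q=q''-2q^2r'-2q^3r^2,\qquad\partial_{t_2}r=-r''-2r^2q'+2q^2r^3, \tag{26}$$
$$\partial_{t_2}\binom\xi\eta=\ell\binom\xi\eta,\qquad\ell=\begin{pmatrix}\partial^2+4rq'-6q^2r^2&2\partial\circ q^2-4q^3r\\2\partial\circ r^2+4qr^3&-\partial^2+4qr'+6q^2r^2\end{pmatrix}. \tag{27}$$
This is the second flow of [4] in components. Eq. (26) is the Gerdjikov–Ivanov equation [13].

The gain is that $X$ may now contain $\partial_\epsilon$. Commutation with $\varepsilon\zeta^{2l-1}\partial_\epsilon$ or $\lambda^l\epsilon\partial_\epsilon$ preserves $\mathfrak g$ and $\mathfrak g_+$ and annihilates $\lambda E$. Moreover $\hat X_-=([T,X]T^{-1})_-$ is an ordinary matrix in $\mathfrak g_-$. With $\hat X_+=\hat X-\hat X_-$, the proofs of (10), (11) and (14) apply unchanged. Comparing (14) with (3), we conclude that *all four series of flows are obtained by dressing:*
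$$\partial_{t_l}\leftrightarrow\lambda^lE,\qquad(\varepsilon D_l,\ \varepsilon Q_l)\leftrightarrow\varepsilon\zeta^{2l-1}(\partial_\epsilon\pm\epsilon E),\qquad U_l\leftrightarrow\lambda^l\epsilon\partial_\epsilon. \tag{28}$$
*In particular, $U_l$ has the Lax representation*
$$\big[\partial-\mathbb A,\ U_l-\lambda^l\epsilon\partial_\epsilon-B_l\big]=0,\qquad B_l=-\big(\lambda^l(\epsilon\partial_\epsilon T)T^{-1}\big)_+. \tag{29}$$
By (11), the nonzero brackets of the flows are
$$\{D_j,D_l\}=-\{Q_j,Q_l\}=-2\partial_{t_{j+l-1}},\qquad[U_j,D_l]=Q_{j+l},\qquad[U_j,Q_l]=D_{j+l},$$
which is the full algebra of [2, 4].

For illustration, put $w=\partial^{-1}(r\xi+q\eta)$. Eq. (8) gives $T_1=-\lambda^{-1}\sigma a+\zeta^{-1}w\epsilon\sigma$ and $T^o_2=-\lambda^{-1}\sigma(b+aT_1^d)$. Hence
$$B_0=0,\qquad B_1=\begin{pmatrix}-\zeta w&\xi+2qw\\ \eta-2rw&\zeta w\end{pmatrix}\epsilon.$$
The resulting flows are $U_0=\theta\partial_\theta$ and
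$$U_1\binom qr=0,\qquad U_1\binom\xi\eta=\mathcal R\binom\xi\eta,\qquad\tfrac12(D_1+Q_1)\binom qr=\mathcal Z\binom\xi\eta, \tag{30}$$
$$\mathcal Z=1+2\binom q{-r}\partial^{-1}(r,\,q),\qquad\mathcal R=(\sigma\partial-2qr)\,\mathcal Z.$$

We end this section with two remarks.

First, *the Hamiltonians $H^U_l$ do not exist.* The linear part of a Hamiltonian flow must preserve the field-independent part of the bracket. By (3), however, $U_l$ changes $\int dZ\,\delta u\wedge\delta v$ by $\int dZ\,\delta u\wedge\partial^l\delta v\ne0$. The same holds for $J_2$, whose field-independent part differs from $J_1$ by a factor $\sigma\partial$. The quantity $H_0^U=\int dz\,r\xi$ listed in [4] is in fact not conserved. Eqs. (26)–(27) give
$$\partial_{t_2}\int dz\,r\xi=\int dz\,\big[(2r^2q'-4q^2r^3)\,\xi-(2q^2r'+4q^3r^2)\,\eta\big].$$

Second, for $m=0$ eq. (15) contributes $-2(q\eta\xi+\xi\eta q+\xi r\xi)$ to $\partial_{t_2}q$. This vanishes for scalars but not for $k+n\ge3$, and then $\theta\partial_\theta$ is not a symmetry.

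## 5 Absence of even Hamiltonian structures

In this section $k,n,m$ are arbitrary again, and a dot denotes $\partial_{t_2}$.

Consider a Poisson bracket of the component fields whose kernel is a matrix pseudo-differential operator with differential polynomial coefficients. We call it *of rational type* if its symbol is a rational function of $p=\partial$ whenever the bosonic fields are constant and the fermionic ones vanish. This covers all local brackets and all finite sums of operators $a_0\partial^{-1}a_1\cdots\partial^{-1}a_s\partial^j$ with local $a_i$. The odd structures $J_1$ and $J_2$ are of this type. A flow preserves any bracket with respect to which it is Hamiltonian.

*If an even bracket of rational type is preserved by $\partial_{t_2}$, then the bracket of any two fermionic components vanishes when the fermions are set to zero.* Such a bracket is degenerate. It also cannot produce the second-derivative terms in the fermionic equations from a Hamiltonian without linear terms.

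For the proof, let $G$ be the fermion–fermion block at zero fermions. Since the bracket is even, $G=G^*$, where the star is the formal adjoint. Invariance means
$$\dot G=LG+GL^*, \tag{31}$$
where $L$ is the linear part of the fermionic equations on the bosonic background.

We use an operator version of the uniqueness statement of section 2.1. Let $\dot Y=L_1Y-YL_2$, where the field-independent parts of $L_1,L_2$ are diagonal with entries $\pm\partial^2$. Then $Y$ is determined by its field-independent part $Y^0$. Indeed, the lowest field-dependent term of a solution with $Y^0=0$ has a symbol annihilated by the nonzero polynomial $\sum\pm p_j^2\mp(p+\sum p_j)^2\pm p^2$. Furthermore, $Y^0$ connects only entries of $L_1$ and $L_2$ with equal signs. It therefore suffices to prove $G^0=0$.

Choose one entry of $v$ and the transposed entry of $u$. Set all fields to zero except the two bosonic components of this pair. Then $L$ splits into a $2\times2$ block $\ell$ for the two fermions of the pair, and one scalar operator for each remaining fermion. This is because the constant diagonal matrices fixing the background are symmetries of (15), and under them every other superfield has its own nontrivial weight.

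We need operators $\mathcal R$ and $\Omega$ of rational type such that
$$\dot{\mathcal R}=[\ell,\mathcal R],\quad\mathcal R^0=\sigma\partial,\qquad\dot\Omega=-\ell^*\Omega-\Omega\ell,\quad\Omega^0=\omega\equiv\begin{pmatrix}0&1\\-1&0\end{pmatrix}. \tag{32}$$

If the chosen pair is bosonic, $\ell$ is given by (27), and we take $\mathcal R$ from (30) and $\Omega=\omega\mathcal Z$. The flows (30) commute with $\partial_{t_2}$, which gives $\dot{\mathcal R}=[\ell,\mathcal R]$ and $\dot{\mathcal Z}=\ell_B\mathcal Z-\mathcal Z\ell$. Here $\ell_B$ is the linearization of (26). It satisfies $\omega\ell_B=-\ell^*\omega$ by inspection, so (32) holds.

If the chosen pair is fermionic, eq. (15) gives the NLS system $\dot\xi=\xi''-2\xi^2\eta$, $\dot\eta=-\eta''+2\eta^2\xi$, and $(q,-r)$ obeys its linearization $\ell$. We take $\Omega=\omega$ and the standard recursion operator [14],
$$\mathcal R=\sigma\partial-2\binom\xi{-\eta}\partial^{-1}(\eta,\,\xi).$$

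In both cases the symbol of $\mathcal R$ on constant backgrounds satisfies
$$\mathcal R^2=p^2-4c,\qquad c=q^2r^2\ \text{ or }\ c=\xi\eta,\ \text{ respectively}. \tag{33}$$

The operator $\mathcal R^2$ has leading term $\partial^2$, so it has a unique square root $S=\partial+\dots$ with local coefficients. The operator $\dot S-[\ell,S]$ anticommutes with $S$, and its leading coefficient shows that it vanishes. Consequently $\Sigma=\mathcal RS^{-1}$ satisfies $\dot\Sigma=[\ell,\Sigma]$ and $\Sigma^0=\sigma$. On constant backgrounds
$$\Sigma=\mathcal R\big/\sqrt{p^2-4c}, \tag{34}$$
which is not rational for $c\ne0$.

Now let $G_\parallel$ be the $2\times2$ block of $G$ belonging to the chosen pair. By (31) and $G=G^*$,
$$G_\parallel^0=\begin{pmatrix}0&g(\partial)\\ g(-\partial)&0\end{pmatrix}$$
with a rational function $g$. The operators $G_\parallel\Omega$ and $-\Sigma\,g(\mathcal R)$ both solve $\dot Y=[\ell,Y]$. Both have the field-independent part $-\sigma g(\sigma\partial)$, so they are equal. If $g\neq0$, this makes $\Sigma$ rational on constant backgrounds, contradicting (34). Hence $g=0$.

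Finally, let $G_\perp$ be the column that pairs our two fermions with any other fermion. At most one entry of $G^0_\perp$ is nonzero, so $\sigma G_\perp^0=\pm G_\perp^0$. By uniqueness, $\Sigma G_\perp=\pm G_\perp$. On constant backgrounds this reads
$$\mathcal RG_\perp=\pm\sqrt{p^2-4c}\;G_\perp.$$
Since $\mathcal R$ and $G_\perp$ are rational, $G_\perp=0$ for $c\neq0$. Its coefficients are polynomial in the fields, so $G_\perp^0=0$ too.

The pair was arbitrary, so every row of $G^0$ vanishes. This completes the proof.

## 6 Conclusion and Outlook

The questions of [4, 5] recalled in the introduction have the following answers.

1. Every matrix reduction (1) has the zero-curvature representation (10) and is bi-Hamiltonian, with the odd structures (18) and (22)–(23).
2. The Hamiltonians $H^t_l,H^Q_l,H^D_l$ are given by (20), which is a special case of (19). The $H^U_l$ do not exist.
3. The $U_l$ flows have the Lax pair (29). It is non-isospectral in the Grassmann parameter $\epsilon$.
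4. There is no nondegenerate even Hamiltonian structure of rational type, and hence no such even bi-Hamiltonian structure.
5. The bosonic flows of (1) and (16) are equivalent for all matrix sizes.

Two problems remain. We have not decided whether a nonlocal modification of the $U_l$ flows exists for $k+n+m\ge3$. Our argument also says nothing about even brackets outside the rational class.

## Appendix. The conjectured residue formula

In this appendix we test the formula of [4] for the scalar hierarchy. That formula takes $Q^{-1}\mathrm{sres}\,\mathcal M^{2l}$ as the $l$-th bosonic density. Its superspace integral is $\int dz\,\mathrm{sres}\,\mathcal M^{2l}|$. Expanding
$$\mathcal M^2=-\partial+(Qv)D^{-1}u-vD^{-1}(Qu)+vD^{-1}uvD^{-1}u,$$
we find the coefficients of $D^{-1}$ and $D^{-3}$ to be
$$\alpha=Q(uv),\qquad\beta=-(Qv)u'-v(Qu)'+uv\,D(uv).$$
Therefore $\mathrm{sres}\,\mathcal M^4=-\alpha'-2\beta$, and
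$$\int dz\,\mathrm{sres}\,\mathcal M^4|=-2\int dZ\,uv'-\int dZ\,(uv)^2. \tag{A.1}$$

The first term is $-2H^t_2$, which is conserved. The second is not. The quartic part of its $t_2$-derivative has a symbol proportional to $p_1^2+p_2^2-p_3^2-p_4^2$, which does not vanish on $\sum p_j=0$. So the conjectured formula fails at $l=2$, although the Hamiltonian $\int dZ\,uv'$ printed in [4] is correct.

The extra term comes from $Q^{-1}D(uv)^2=(2\theta\partial_\theta-1)(uv)^2$, which looks like a total derivative but has a nonzero integral. The correct residue formula uses the odd powers of $\mathcal M$, as in (20).
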